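\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\Sp{{\mathbb S}}
\def\Z{{\mathcal Z}}
\def\M{{\mathcal M}}
\def\N{{\mathcal N}}
\def\OO{{\mathcal O}}
\def\eps{{\varepsilon}}
\def\f{{\varphi}}
\def\crit{{2^{*\!*}}}
\def\irn{{\int_{\R^n}}}

\begin{document}

\title{SYMMETRY, SYMMETRY BREAKING AND UNIQUENESS OF RELLICH-SOBOLEV EXTREMALS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent{\bf Abstract.}
We classify the extremals for the Hilbertian Rellich-Sobolev inequality with weight $|x|^\alpha$, $4-n<\alpha<n$, in all sufficiently large dimensions. They are unique up to the invariances of the problem, even when they are not radial, and they are radial if and only if the radial solution is linearly stable. In every dimension $n\ge5$ we show that symmetry is broken for some exponent exactly when $0<\alpha<4$.\par}

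\section{Introduction and main results}

Let $n\ge5$ be an integer and let $q,\alpha,\beta$ satisfy
\begin{equation}\label{eq:ass}
2<q\le\crit=\frac{2n}{n-4},\qquad 4-n<\alpha<n,\qquad \beta=n-q\,\frac{n-4+\alpha}2 .
\end{equation}
We study the second order Caffarelli-Kohn-Nirenberg, or Rellich-Sobolev, constant
\begin{equation}\label{eq:S}
S_q(\alpha)=\inf_{\substack{u\in\mathcal D^{2,2}(\R^n;|x|^\alpha dx)\\ u\ne0}}
\frac{\displaystyle\irn|x|^\alpha|\Delta u|^2dx}{\Big(\displaystyle\irn|x|^{-\beta}|u|^qdx\Big)^{2/q}},
\end{equation}
where the space is the completion of $C^2_c(\R^n\setminus\{0\})$ in the norm given by the numerator. The Sobolev constant is $S^{*\!*}=S_\crit(0)$. It is convenient to measure the distance from the critical exponent by
$$
\eps=\frac nq-\frac{n-4}2\in[0,2).
$$

Caldiroli and Musina \cite{CM} proved that $S_q(\alpha)=S_q(4-\alpha)$ is positive, and that it is achieved if $q<\crit$ or $\alpha\notin(0,4)$. Musina \cite{Mu} showed that extremals have constant sign. The restriction on $\alpha$ matters: by \cite{CM}, both positivity and symmetry may fail if $|\alpha|$ is large. We ask when the extremals are radial under (\ref{eq:ass}), and what they are when they are not.

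For first order inequalities, Catrina and Wang \cite{CW} discovered symmetry breaking, and Felli and Schneider \cite{FS} found the region where the radial solution is linearly unstable. Dolbeault, Esteban and Loss \cite{DEL} proved that symmetry holds everywhere else; see \cite{FLZ} for the non-Hilbertian problem. This is not a general principle, since in closely related inequalities a stable radial solution may fail to be a minimizer \cite{DETT}.

Less is known about (\ref{eq:S}). Its dual is a Stein-Weiss inequality, and Lieb's rearrangement argument \cite{Li} gives symmetry if $0\le\alpha\le4$ and $2\eps\ge\min\{\alpha,4-\alpha\}$. Deng and Tian \cite{DT1,DT2} obtained sharp constants and symmetry breaking results for second order families whose radial extremals are explicit; these include (\ref{eq:S}) with $\beta=\alpha\in(0,2)$. For general parameters, the radial infimum $S_q^{\rm rad}(\alpha)$ is achieved by a function that is unique up to dilations and constant factors \cite[Section 2]{BM}, but no formula for it is available.

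Our first result holds in any dimension.

\begin{Theorem}\label{T:radial}
Assume (\ref{eq:ass}), and exclude the two conformally invariant cases $q=\crit$, $\alpha\in\{0,4\}$. If
\begin{equation}\label{eq:cond}
\eps\ge\frac{\alpha(4-\alpha)}{n-2},
\end{equation}
then every extremal for $S_q(\alpha)$ is radial. In particular this is true for all $q\in(2,\crit]$ if $\alpha\notin[0,4]$.
\end{Theorem}

For each of the remaining weights $\alpha\in(0,4)$, symmetry does break.

\begin{Theorem}\label{T:critical}
Let $n\ge5$ and $0<\alpha<4$. Then $S_\crit(\alpha)=S^{*\!*}$ is not achieved. If $q<\crit$ is close enough to $\crit$, no extremal for $S_q(\alpha)$ is radial.
\end{Theorem}

We call the radial extremal {\em linearly stable} if the second variation of the quotient in (\ref{eq:S}) at that function is nonnegative. This is a one-dimensional condition. Put $\gamma_\pm=\frac14\big((n-2)^2\pm(\alpha-2)^2\big)$ and let $U\in H^2(\R)$ be the positive even solution of $U''''-2\gamma_+U''+\gamma_-^2U=U^{q-1}$. By separation of variables, linear stability means that for all $\psi\in H^2(\R)$
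$$
\int_\R|\psi''|^2+2(\gamma_++n-1)|\psi'|^2+(\gamma_-+n-1)^2\psi^2\ \ge\ (q-1)\int_\R U^{q-2}\psi^2 .
$$
The next theorem is our main result. Together with the previous ones, it classifies the extremals under (\ref{eq:ass}) in all but finitely many dimensions.

\begin{Theorem}\label{T:main}
There exists $n_0$ such that the following holds for all $n\ge n_0$, $\alpha\in(4-n,n)$ and $q\in(2,\crit)$.

$i)$ The extremal for $S_q(\alpha)$ is unique up to constant factors, dilations and rotations.

$ii)$ It is radial if and only if the extremal for $S_q^{\rm rad}(\alpha)$ is linearly stable.

$iii)$ For each $\alpha\in(0,4)$ there is a number $\eps_*>0$ such that the extremal is radial if and only if $\eps\ge\eps_*$. If $\eps<\eps_*$, it is axially symmetric and nondegenerate, that is, the kernel of the linearized equation is generated by dilations and rotations.

$iv)$ As $n\to\infty$, uniformly in $\alpha\in(0,4)$ and $\eps\in(0,\eps_*)$,
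$$
\eps_*=(1+o(1))\frac{2\alpha(4-\alpha)}{n^2},\qquad
\log\frac{S^{\rm rad}_q(\alpha)}{S_q(\alpha)}=(1+o(1))\Big(\eps_*-\eps-\eps\log\frac{\eps_*}\eps\Big).
$$
\end{Theorem}

We do not compute $n_0$. For $5\le n<n_0$ and $0<\alpha<4$, the exact symmetry region inside the strip where (\ref{eq:cond}) fails remains open. We do not treat the non-Hilbertian inequalities of \cite{Mu}.

\medskip

The proofs rest on three facts. First, the Green function of the weighted operator is a one-dimensional integral whose derivatives have definite signs. With two-point rearrangement \cite{BT,SW} this gives the monotonicity of extremals, and also the sign of a mixed second derivative (Section \ref{S:notation}). Second, these signs are enough to exploit an identity of Kazdan-Warner type \cite{KW}. Third, when (\ref{eq:cond}) fails, the problem reduces to the study of a function of one variable (Section \ref{S:constrained}). We prescribe a conformal center, in the spirit of Chang and Yang \cite{CY}, and we control four derivatives of the reduced energy uniformly in $n$. Here we use the stability theorem of Dolbeault, Esteban, Figalli, Frank and Loss \cite{DEFFL}, and a hypercontractive iteration (compare with \cite{Gr}) for a Markov operator built from the solution itself. The last three sections contain the proofs of the theorems.

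\section{Notation and the Green function}\label{S:notation}

We put
$$
h=\frac{n-2}2,\quad m=h-1,\quad A=\frac{|\alpha-2|}2\in[0,h),\quad b=h-A,\quad \tau=1-A^2=\frac{\alpha(4-\alpha)}4 .
$$
Points of the cylinder $\Z=\R\times\Sp^{n-1}$ are written $\xi=(s,\sigma)$, and $z=\sigma_1$. Integrals and norms $\|\cdot\|_k$ on $\Z$ refer to $d\xi=ds\,d\sigma/|\Sp^n|$. A function is called {\em symmetric} if it depends only on $|s|$ and $z$.

The substitution $u(x)=|x|^{-m-\alpha/2}g(-\log|x|,x/|x|)$ turns the quotient in (\ref{eq:S}), up to a factor depending only on $n$ and $q$, into $Q(g)/\|g\|_q^2$ with $g\in H^2(\Z)$; see \cite{CM}. Here
$$
Q(g)=\int gPg,\qquad P=\frac{(-\Delta_\Z+h^2-A^2)^2-4A^2\partial_s^2}{m(m+1)(m+2)(m+3)}.
$$
We denote by $G$ both $P^{-1}$ and its kernel. We write $Q_1,G_1$ for $Q,G$ in the unweighted case $A=1$.

\subsection{The Green function}
For $\xi,\xi'\in\Z$ let
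$$
c=\cosh(s-s'),\qquad \eta=\sigma\cdot\sigma',\qquad D=c-\eta .
$$
Define $\kappa$ on $[1,\infty)$ by $\kappa(\cosh s)=\frac{\sinh As}{A\sinh s}$, which means $s/\sinh s$ if $A=0$.

\begin{Lemma}\label{L:green}
There is $a_n>0$, depending only on $n$, such that
\begin{equation}\label{eq:G}
G=a_n\int_c^\infty\frac{\kappa(r)\,dr}{(r-\eta)^h}=G_1\,\Xi,\qquad
\Xi=\int_0^\infty\kappa(c+Dr)\,\frac{m\,dr}{(1+r)^{m+1}} .
\end{equation}
Moreover $\kappa(1)=1$ and $\kappa'(1)=-\tau/3$. If $A>1$ then $\kappa'>0$. If $A<1$ then
\begin{equation}\label{eq:kappa}
0<-\kappa'(r)\le\frac{\tau\kappa(r)}{1+r},\qquad |\kappa^{(j)}|\le j!\,\tau\kappa\quad(j\ge1).
\end{equation}
\end{Lemma}

\begin{proof}
The numerator of $P$ is $L_+L_-$, where
$$
L_\pm=e^{\pm As}(-\Delta_\Z+h^2)e^{\mp As}=-\Delta_\Z\pm2A\partial_s+h^2-A^2 .
$$
The Newtonian kernel shows that $L_\pm^{-1}$ has kernel $e^{\pm A(s-s')}D^{-h}$, up to a dimensional factor. Since $L_-^{-1}-L_+^{-1}=4A\,\partial_s(L_+L_-)^{-1}$, integration in $s$ gives (\ref{eq:G}) for $A>0$. The case $A=0$ follows by continuity.

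We have $-(\kappa'/\kappa)(\cosh s)=(\coth s-A\coth As)/\sinh s$, and
$$
\coth s-A\coth As=\tau\sum_{j\ge1}\frac{2s}{s^2+j^2\pi^2}\cdot\frac{j^2\pi^2}{A^2s^2+j^2\pi^2}.
$$
For $s>0$ the sum is positive and at most $\coth s-1/s\le\tanh(s/2)$. This proves the claims on $\kappa'$. For $A<1$, the classical formula
$$
\kappa(r)=\frac{\sin\pi A}{\pi A}\int_0^\infty\frac{\cosh At}{r+\cosh t}\,dt
$$
gives $|\kappa^{(j)}|\le j!\,|\kappa'|$.
\end{proof}

In particular, as a function of $(c,\eta)$,
\begin{equation}\label{eq:signs}
G>0,\qquad \partial_\eta G>0,\qquad \partial_cG<0,\qquad \partial_c\partial_\eta G<0 .
\end{equation}
Let $\overline G(s)=e^{-b|s|}$ if $A>0$, and $\overline G(s)=(1+|s|)e^{-h|s|}$ if $A=0$. For $|s-s'|\ge1$ the kernel $G$ is comparable to $\overline G(s-s')$, and a derivative in $\eta$ gains a factor $e^{-|s-s'|}$. On the diagonal, $G$ has a singularity of order $4-n$.

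\begin{Lemma}\label{L:decay}
Let $g\in H^2(\Z)$ be a positive solution of $Pg=ag^{q-1}$, where $\inf a>0$ and $a$ is bounded together with all its derivatives. Then $g$ is comparable to $\overline G$, and $|\nabla^jg|/g$ is bounded for each $j$. If $a$ is constant, the oscillation of $g(s,\cdot)$ is $O(e^{-(b+1-\delta)|s|})$ for every $\delta>0$.
\end{Lemma}

\begin{proof}
By elliptic regularity (see \cite{VdV} for the critical exponent), $g$ is smooth and vanishes at infinity. Suppose that a bounded $f\ge0$ on $\R$ satisfies $f\le k*(Vf)$, where $e^{l|s|}k\in L^1$ and $V$ is bounded and vanishes at infinity. Then $e^{l|s|}f$ is bounded: multiply by $\min\{e^{l|s|},N\}$, take the supremum, absorb the region where $V$ is small, and let $N\to\infty$.

Since $g=G(ag^{q-1})$, this applies to $f=\sup g(s,\cdot)$ for any $l<b$. Thus $g^{q-1}$ decays at a rate larger than $b$, and the integral equation shows that $g$ is comparable to $\overline G$. Interior estimates bound the derivatives. If $a$ is constant, we subtract from $g$, $G$ and $g^{q-1}$ their spherical means. The same observation then applies to the oscillation of $g$, for any $l<b+1$.
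\end{proof}

\subsection{Monotonicity of extremals}
Let $\mathcal C$ be the set of symmetric $C^1$ functions $f$ such that both $f$ and $-f_s\sinh s$ are nonnegative and nondecreasing in $z$. Notice that $f\in\mathcal C$ implies $f^{q-1}\in\mathcal C$, as $q>2$.

\begin{Lemma}\label{L:mono}
Let $g$ be a positive extremal that is not radial. After a translation in $s$ and a rotation, $g$ belongs to $\mathcal C$ and is strictly increasing in $z$.
\end{Lemma}

\begin{proof}
Normalize $g$ so that $Pg=F:=g^{q-1}$. By duality, $F$ maximizes $\int F\,GF/\|F\|_{q'}^2$. Let $R$ be the reflection across $\{s=s_0\}$ or across $\{\sigma\cdot\nu=0\}$, and split $F=F_e+F_o$ into its even and odd parts. By (\ref{eq:signs}), $G$ acts on odd functions through a positive kernel on the half cylinder. Replacing $F_o$ by $\pm|F_o|$ on the two halves preserves $\|F\|_{q'}$, and it strictly increases $\int F\,GF$ unless $F_o$ has constant sign on each half. Hence $g-g\circ R=2GF_o$ is either identically zero or of strict sign on each half.

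Translate so that $\{s>0\}$ carries half of $\int g^q$. Then $g$ is even in $s$ and decreasing in $|s|$. Next let $e=\int\sigma g^q$. The sign of $g-g\circ R$ on $\{\sigma\cdot\nu>0\}$ is the sign of $e\cdot\nu$. Thus $e\ne0$, and after a rotation $g=g(s,z)$ is strictly increasing in $z$.

Now fix $\nu$ with $\nu_1>0$, let $\tilde g=g\circ R$, and work on $\{s>0,\ \sigma\cdot\nu>0\}$. Let $G^{e}$ and $G^{o}$ be the kernels by which $G$ acts there on $R$-odd functions that are, respectively, even and odd in $s$. They are symmetric kernels, and $0\le G^o\le G^e$ by (\ref{eq:signs}). The positive function $f=g-\tilde g$ solves $f=G^e(Vf)$, where
$$
V=\frac{g^{q-1}-\tilde g^{q-1}}{g-\tilde g}>V_0:=(q-1)\tilde g^{q-2}.
$$
The function $\psi=-f_s$ satisfies
$$
\psi=G^o\big(V_0\psi+(q-1)(g^{q-2}-\tilde g^{q-2})(-g_s)\big)\ge G^o(V_0\psi).
$$
So its negative part obeys $\psi^-\le G^e(V_0\psi^-)$. Multiplying by $Vf$ and integrating we get $\int Vf\psi^-\le\int V_0f\psi^-$. Hence $\psi^-=0$. Since $\nu$ is arbitrary, $-g_s$ is nondecreasing in $z$ for $s>0$.
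\end{proof}

\subsection{Conformal frames}
For $t\in\R$ we map $\Z$ conformally into $\Sp^n$ by
$$
y_0=\frac{\sinh s}\Omega,\quad y_1=\frac{z\cosh t-\cosh s\sinh t}\Omega,\quad y_j=\frac{\sigma_j}\Omega\ \ (j\ge2),
$$
where $\Omega=\cosh t\cosh s-z\sinh t$. Put
$$
\zeta=\tanh t,\qquad \vartheta=\frac1{\cosh t},\qquad \ell_\pm=1+\zeta y_1\pm\vartheta y_0,\qquad W=-\tfrac12\log(\ell_+\ell_-).
$$
Let $dy$ be the uniform probability measure on $\Sp^n$. A prime on $\Omega$ or $W$ denotes evaluation at the second point. Direct computation gives $\Omega=\vartheta e^W$, $d\xi=\Omega^ndy$, $\partial_ty_1=y_1^2-1$ at fixed $\xi$, and
\begin{equation}\label{eq:geom}
\begin{aligned}
D&=\vartheta^2e^{W+W'}(1-y\cdot y'),\\
\sinh(s-s')&=\vartheta e^{W+W'}\big(y_0-y_0'+\zeta(y_0y_1'-y_0'y_1)\big).
\end{aligned}
\end{equation}
We recall the conformal invariance of $Q_1$ and the sharp Sobolev inequality \cite{Li,Be}. If $\phi=\sum\phi_j$ is the expansion in spherical harmonics, then
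\begin{equation}\label{eq:paneitz}
\|\phi\|^2_{L^\crit(dy)}\le\mathcal Q(\phi):=Q_1(\Omega^{-m}\phi)=\sum_{j\ge0}\ \prod_{i=0}^3\frac{m+i+j}{m+i}\ \|\phi_j\|^2_{L^2(dy)} .
\end{equation}
Moreover $G_1=(\Omega\Omega')^{-m}K$, where $K(y,y')$ is the multiple of $(1-y\cdot y')^{-m}$ such that $\int K\,dy'=1$. Let $\pi_0=K\,dy\,dy'$.

We write $\OO(\delta)$ for a function of $(t,y,y')$ that, together with its first four derivatives in $t$, has $L^k(\pi_0)$ norm at most $C_k\delta$ for every $k<\infty$ and all $n\ge n(k)$.

\begin{Lemma}\label{L:kernel}
Uniformly in $A\in[0,1)$ and $t\in\R$, we have $W=\OO(n^{-1/2})$ and
\begin{equation}\label{eq:Xi}
\log\Xi=-\frac{\tau\vartheta^2}{n^2}\big(\Theta+\OO(n^{-1/2})\big).
\end{equation}
Here $\Theta=\OO(1)$ does not depend on $t$, and $\int\Theta\,d\pi_0\to8$. For large $n$ we also have
\begin{equation}\label{eq:W}
\int e^{3\sqrt n|W|}dy\le C,\qquad \int K(y,y')e^{W(y')}dy'\le n .
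\end{equation}
\end{Lemma}

\begin{proof}
Under $\pi_0$, the variables $\ell_\pm/2$ and $(1-y\cdot y')/2$ have the Beta distributions with parameters $(\frac n2,\frac n2)$ and $(2,\frac n2)$. The direction of $y-y'$ is uniform and independent of its length. Hence
\begin{equation}\label{eq:moments}
y_j=\OO(n^{-1/2}),\quad \ell_\pm^{-1}=\OO(1),\quad 1-y\cdot y'=\OO(n^{-1}),\quad y_j-y_j'=\OO(n^{-1}).
\end{equation}
The means of $1-y\cdot y'$ and $(y_0-y_0')^2$ are $\frac8{n+4}$ and $\frac{16}{(n+1)(n+4)}$.

It follows that $W$ and $e^{W+W'}-1$ are $\OO(n^{-1/2})$. The moments of $\ell_\pm$ of order $\pm3\sqrt n$ are bounded by Stirling's formula, which gives the first bound in (\ref{eq:W}). For the second one we use $2e^W\le\ell_+^{-1}+\ell_-^{-1}$ and the rearrangement inequality
$$
\int K\,\ell_\pm(y')^{-1}dy'\le\int K\,(1-y\cdot y')^{-1}dy'=\frac{n+2}4 .
$$

From (\ref{eq:geom}) and (\ref{eq:moments}) we get
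$$
c-1=\vartheta^2\Big(\frac{(y_0-y_0')^2}2+\OO(n^{-5/2})\Big),\qquad
\frac Dn=\vartheta^2\Big(\frac{1-y\cdot y'}n+\OO(n^{-5/2})\Big).
$$
Under the probability measure that defines $\Xi$ in (\ref{eq:G}), the variable $nr$ has bounded moments and mean $2+O(1/n)$. By (\ref{eq:kappa}) and Chebyshev's integral inequality ($\kappa$ is decreasing), the derivatives of order $1$ to $4$ of $\log\Xi$ with respect to $(c-1,D/n)\in[0,\infty)^2$ are bounded by $C\tau$. At the origin $\log\Xi$ vanishes, and its gradient is $-\frac\tau3(1,2+O(1/n))$. Taylor's formula and the chain rule give (\ref{eq:Xi}) with
$$
\Theta=\frac{n^2}6(y_0-y_0')^2+\frac{2n}3(1-y\cdot y').
$$
The mean of $\Theta$ tends to $\frac83+\frac{16}3=8$.
\end{proof}

\section{A constrained problem in large dimensions}\label{S:constrained}

In this section $0\le A<1$, $0<\eps\le5/n$, and $n$ is large. Thus $q-2=8/n+O(n^{-2})$. Unless otherwise stated, constants and the symbols $O$, $o$ (as $n\to\infty$) are uniform in $A$, $\eps$, $t$ and in the solution considered. An estimate in $L^k$ is meant for every fixed $k$ and $n\ge n(k)$. The final conclusions use only finitely many values of $k$.

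The numerator of $P$ has symbol $(X-A^2)^2+4A^2\omega^2$, where $\omega$ is dual to $s$ and $X\ge\omega^2+h^2$. Therefore
\begin{equation}\label{eq:forms}
|Q-Q_1|\le Cn^{-2}Q_1,\qquad \|g\|_2^2\le(1+C/n)\,Q_1(g).
\end{equation}
H\"older's inequality and (\ref{eq:paneitz}) then give
\begin{equation}\label{eq:sob}
\|g\|_q^2\le\|g\|_2^{\eps}\,\|g\|_\crit^{2-\eps}\le(1+Cn^{-2})\,Q(g).
\end{equation}

Let $\chi=\tanh(\sqrt n\,y_1)$, computed in the frame $t$. We consider the problem
\begin{equation}\label{eq:P}
Pg=\Lambda\,a\,g^{q-1},\qquad a=1+\lambda\chi,\qquad \int g^q=1,\qquad \int\chi g^q=0 ,
\end{equation}
whose unknowns are a positive symmetric $g\in H^2(\Z)$ and two numbers $\Lambda,\lambda$. Notice that $\Lambda=Q(g)$. We say that a solution is {\em admissible with center $t$} if
\begin{equation}\label{eq:adm}
\Lambda\le1+n^{-5/4},\qquad |\lambda|\le n^{-5/4}.
\end{equation}
To an admissible solution we associate
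$$
d\rho=ag^qd\xi,\qquad \M f=\Lambda g^{-1}G(ag^{q-1}f),\qquad \pi(d\xi,d\xi')=\rho(d\xi)\M(\xi,d\xi').
$$
Then $\rho$ is a probability measure, $\M$ is a self-adjoint Markov operator on $L^2(\rho)$ with $0\le\M\le1$, and both marginals of $\pi$ equal $\rho$. We write $|f|_k$ and $\langle\cdot,\cdot\rangle$ for the norm of $L^k(\rho)$ and the scalar product of $L^2(\rho)$. The dual form of (\ref{eq:sob}) gives $|\M f|_q\le(1+Cn^{-5/4})|f|_{q'}$. We apply this to $|f|^{k/q'}$ and use Jensen's inequality to get
\begin{equation}\label{eq:hyper}
|\M f|_{(q-1)k}\le e^{1/(nk)}|f|_k\qquad\text{for all }k\ge2 .
\end{equation}

On the sphere we put $w=\vartheta^\eps\Omega^mg$ and $\mu=\Lambda\vartheta^{2\eps}$. Then
\begin{equation}\label{eq:w}
g^qd\xi=e^{\eps qW}w^qdy,\qquad w(y)=\mu\int K\,\Xi\,\big(ae^{\eps qW}w^{q-1}\big)(y')\,dy' .
\end{equation}

\subsection{A priori estimates}
We shall use \cite[Theorem 1.1]{DEFFL}: there is a universal $\beta_0>0$ such that for all $n\ge3$ and $f\in\mathcal D^{1,2}(\R^n)$,
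\begin{equation}\label{eq:DEFFL}
\|\nabla f\|^2_{L^2}-S^*\|f\|^2_{L^{2^*}}\ge\frac{\beta_0}n\,\inf_B\|\nabla(f-B)\|_{L^2}^2 .
\end{equation}
Here $2^*=n/h$, $S^*=h(h+1)|\Sp^n|^{2/n}$, and $B$ ranges over the Aubin-Talenti functions.

\begin{Lemma}\label{L:apriori}
For admissible solutions and every $k<\infty$, we have $w\to1$ in $L^k(dy)$ and $d\pi/d\pi_0\to1$ in $L^k(\pi_0)$.
\end{Lemma}

\begin{proof}
{\em Step 1: convergence in measure.} By (\ref{eq:forms}), (\ref{eq:sob}) and (\ref{eq:adm}),
$$
\|g\|_2\le1+C/n,\qquad 1-Cn^{-2}\le\|g\|^2_\crit\le Q_1(g)\le1+Cn^{-5/4}.
$$
Let $u=|x|^{-m}g(-\log|x|,x/|x|)$ and $f=u^{h/m}$. Integration by parts gives
$$
\irn|\nabla f|^2=\frac{h^2}{h^2-1}\irn u^{\crit/2}(-\Delta u)
\le\frac{h^2}{h^2-1}\,\frac{\|\Delta u\|_{L^2}}{\|u\|_{L^\crit}}\,\|f\|^2_{L^{2^*}} .
$$
Since $S^{*\!*}=(h-1)h(h+1)(h+2)|\Sp^n|^{4/n}\le(S^*)^2$, the right hand side is at most $(1+Cn^{-5/4})S^*\|f\|_{L^{2^*}}^2$. By (\ref{eq:DEFFL}) and the Sobolev inequality, $\|f-B\|_{L^{2^*}}=o(1)\|f\|_{L^{2^*}}$ for some $B$. In the frame $t$, this says that $g^\crit d\xi$ is $o(1)$-close in total variation to
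$$
J\,dy=\Big(\frac{\sqrt{1-|\omega|^2}}{1-\omega\cdot y}\Big)^ndy\qquad\text{for some }\omega\in\R^{n+1},\ |\omega|<1 .
$$

The same is true for $g^qd\xi$. Indeed $(q-2)/(\crit-q)\ge n/C$. So on the set where $g^{\crit-q}<1-n^{-1/2}$ we have $g^q\le o(1)g^2$, while on its complement $g^\crit\ge(1-o(1))g^q$. Both measures have mass $1+o(1)$, and the claim follows.

Let $e$ be a unit vector that is either equal or orthogonal to the direction of $y_1$. By the last constraint in (\ref{eq:P}), or by symmetry, $\int\tanh(\sqrt n\,e\cdot y)J\,dy=o(1)$. The measure $J\,dy$ is a M\"obius image of $dy$. Under it, $e\cdot y$ is distributed as $(e\cdot\omega+\tilde e\cdot X)/(1+\omega\cdot X)$, where $X$ is uniform on $\Sp^n$ and $|\tilde e|\le1$. The denominator tends to $1$ in probability, and $\sqrt n\,\tilde e\cdot X$ is asymptotically a centered Gaussian of variance at most $1$. Since $\tanh$ is odd and strictly increasing, $\sqrt n\,e\cdot\omega\to0$. Thus $\sqrt n|\omega|\to0$ and $J\to1$ in $L^1(dy)$. By (\ref{eq:w}), $w\to1$ in measure, both for $dy$ and for $\rho$.

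{\em Step 2: integrability.} We have $\Xi\le1$ and $\mu a\le\exp(2n^{-5/4})$. From (\ref{eq:w}), (\ref{eq:W}) and $\eps q\le C/n$ we obtain
$$
w\,\M\big(w^{1-q}e^{-\eps qW}\big)\le\exp(2n^{-5/4}),\qquad w\,\M(w^{1-q})\le2n^{\eps q}\le C .
$$
Now let $f=\log^+w$, which is bounded by Lemma \ref{L:decay} because $b>m$. Jensen's inequality gives
\begin{equation}\label{eq:sub}
f\le(q-1)\M f+\min\big\{C,\ Cn^{-1}\M|W|+2n^{-5/4}\big\}.
\end{equation}
On the set $\{qf\le\sqrt n|W|\}$ we have $d\rho\le2e^{2\sqrt n|W|}dy$, and outside it $|W|\le qf/\sqrt n$. So (\ref{eq:W}) implies $|W|_k\le Cn^{-1/2}(|f|_k+k)$ for all $k\ge2$, with $C$ independent of $k$.

Put $k_i=2(q-1)^i$ and $x_i=|f|_{k_i}/k_i$. By (\ref{eq:hyper}) and (\ref{eq:sub}),
$$
x_{i+1}\le e^{1/(nk_i)}x_i+C\min\big\{k_i^{-1},\ n^{-3/2}(x_i+1)+n^{-5/4}k_i^{-1}\big\}.
$$
We use the second entry for the $O(n\log n)$ indices with $k_i\le n^2$, and the first entry for the others. Since $\sum k_i^{-1}\le Cn$ and $\sum_{k_i>n^2}k_i^{-1}\le C/n$, we infer that
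$$
\sup_{k\ge2}\frac{|f|_k}k\le C|f|_2+o(1).
$$
Step 1 and H\"older's inequality give $|f|_2\le o(1)(1+|f|_4)$. So the supremum is $o(1)$, and $\int e^{kf}d\rho$ is bounded for each fixed $k$. As $W\ge-\log2$, the function $w$ is bounded in every $L^k(dy)$, and hence it converges to $1$ there.

Finally, $d\pi/d\pi_0$ is the product of $\mu$, $\Xi$ and the values of $ae^{\eps qW}w^{q-1}$ at $y$ and $y'$. All factors other than $\mu$ tend to $1$ in every $L^k(\pi_0)$. Then $\mu\to1$ as well, because $\pi$ is a probability measure.
\end{proof}

\subsection{Uniqueness and the linearized problem}

\begin{Lemma}\label{L:gap}
Let $(g,\Lambda,\lambda)$ and $(\tilde g,\tilde\Lambda,\tilde\lambda)$ be admissible with the same center. Put $\bar g=\max\{g,\tilde g\}$ and $\Phi=\int_0^1(g+r(\tilde g-g))^{q-1}dr$. If $\psi\in H^2(\Z)$ is symmetric and $\int\Phi\psi=\int\chi\Phi\psi=0$, then
\begin{equation}\label{eq:gap}
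\Lambda(q-1)\int a\,\bar g^{q-2}\psi^2\le\Big(1-\frac{\delta_0}n\Big)Q(\psi),
\end{equation}
where $\delta_0>0$ is universal. As a consequence, $g=\tilde g$.
\end{Lemma}

\begin{proof}
Let $\phi=\vartheta^\eps\Omega^m\psi$, normalized by $\int\phi^2dy=1$. Lemma \ref{L:apriori} turns the two conditions on $\psi$ into $\int\phi\,dy=o(1)$ and $\int\chi\phi\,dy=o(1)$. By symmetry $\phi_1$ is a multiple of $y_1$, and $\int\sqrt n\,y_1\chi\,dy$ has a positive limit. Hence $\sum_{j\ge2}\|\phi_j\|^2\ge\delta$ for a universal $\delta>0$. The coefficients in (\ref{eq:paneitz}) are at least $1+8/n$ for $j=1$, and at least $1+16/n$ for $j\ge2$. Therefore
$$
1+\frac{8+7\delta}n\le\mathcal Q(\phi)\le(1+Cn^{-2})Q(\psi).
$$

Let $V=\max\{1,e^{\eps qW}\bar w^{q-2}\}$, where $\bar w=\vartheta^\eps\Omega^m\bar g$, and fix $N\ge1$. By Lemmata \ref{L:kernel} and \ref{L:apriori}, $\int V^{Nn/4}dy\to1$. Thus $V^N$ has norm $1+o(1/n)$ in $L^{n/4}(dy)$. We use $V\le1-\frac1N+\frac1NV^N$, H\"older's inequality and (\ref{eq:paneitz}) to get
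$$
\int\bar g^{q-2}\psi^2\le\int V\phi^2dy\le\Big(1-\frac{(1-1/N)(8+7\delta)-o(1)}n\Big)\mathcal Q(\phi).
$$
Since $\Lambda(q-1)a\le1+(8+o(1))/n$, inequality (\ref{eq:gap}) follows if $N$ is a large universal constant.

For the last claim we may assume $\tilde\Lambda\le\Lambda$. The function $\psi=\tilde g-g$ satisfies the two conditions, and $\int a(\tilde g^q-g^q)=0$. From $Q(\tilde g)\le Q(g)$ and Taylor's formula we get
$$
Q(\psi)\le-2\Lambda\int ag^{q-1}\psi\le\Lambda(q-1)\int a\,\bar g^{q-2}\psi^2 .
$$
Hence $\psi=0$ by (\ref{eq:gap}).
\end{proof}

Let $\N=\operatorname{span}\{1,\chi/a\}=\operatorname{span}\{1/a,\chi/a\}$, and let $\Pi$ be the orthogonal projection onto $\N$ in $L^2(\rho)$. By Lemma \ref{L:apriori}, for $\nu=c_0+c_1\chi/a$ the quantities $|\nu|_2$, $|\nu|_\infty$ and $|c_0|+|c_1|$ are uniformly comparable.

\begin{Lemma}\label{L:linear}
Let $k\ge2$, let $\phi,R\in L^k(\rho)$ be symmetric, and let $\nu\in\N$. If
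\begin{equation}\label{eq:lin}
\phi=\M\big((q-1)\phi+\nu\big)+R,
\end{equation}
then $|\phi|_k+n|\nu|_\infty\le C_k\big(n|R|_k+|\Pi\phi|_2\big)$.
\end{Lemma}

\begin{proof}
Put $N=n|R|_k+|\Pi\phi|_2$ and
$$
\mathcal B(f_1,f_2)=\langle\M f_1,f_2-(q-1)\M f_2\rangle,\qquad [f]^2=\langle\M f,f-\M f\rangle+\tfrac1n|\M f|_2^2 .
$$
Since $0\le\M\le1$, we have $|\mathcal B(f_1,f_2)|\le C[f_1][f_2]$. If $f$ is symmetric and $\Pi\M f=0$, then (\ref{eq:gap}) with $\tilde g=g$ and $\psi=g\M f$ gives $\mathcal B(f,f)\ge\frac{\delta_0}n|\M f|_2^2$. For such $f$ we therefore have $[f]^2\le C\mathcal B(f,f)$.

For $f\in\N$, (\ref{eq:moments}) and Lemma \ref{L:apriori} give
$$
\langle f,f-\M f\rangle=\frac12\int\big(f(y)-f(y')\big)^2d\pi\le\frac Cn|f|_2^2 .
$$
Thus $[f]\le Cn^{-1/2}|f|_2$ and $\langle f,\M f\rangle\ge\frac12|f|_2^2$ on $\N$.

Now take $f=(q-1)\phi+\nu$. Then $\M f=\phi-R$, and for every $f_1$
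\begin{equation}\label{eq:B}
\mathcal B(f_1,f)=\langle\M f_1,\nu+(q-1)R\rangle .
\end{equation}
Choose $\nu_1\in\N$ with $\Pi\M\nu_1=\Pi\M f$, so that $|\nu_1|_2\le2N$. For $f_1=f-\nu_1$ we obtain
$$
[f_1]^2\le C\big((q-1)\langle\M f_1,R\rangle-\mathcal B(f_1,\nu_1)\big)\le Cn^{-1/2}N[f_1].
$$
Hence $[f]\le Cn^{-1/2}N$ and $|\phi|_2\le CN$. Taking $f_1=\nu$ in (\ref{eq:B}) we get $|\nu|_2\le CN/n$.

By (\ref{eq:lin}) and (\ref{eq:hyper}), for $2\le j\le k$ we have
$$
|\phi|_{\min\{k,(q-1)j\}}\le(1+C/n)|\phi|_j+CN/n .
$$
The conclusion follows after $O(n\log k)$ iterations.
\end{proof}

\subsection{The reduced energy}
We fix $A$, and we regard $t$ and $\hat\eps=n^2\eps$ as parameters.

\begin{Lemma}\label{L:reduced}
Every admissible solution belongs to a local family of solutions of (\ref{eq:P}) that depends smoothly on $(t,\hat\eps)$. Along this family
\begin{equation}\label{eq:reduced}
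\partial_t\log\Lambda=2\eps(\zeta+E_1)-\frac{16\tau}{n^2}\,\vartheta^2(\zeta+E_2),
\end{equation}
and at each admissible solution the following holds.

$i)$ $E_1=O(n^{-1/2})$, $E_2=o(1)$, and their first derivatives in $(t,\hat\eps)$ are $o(1)$.

$ii)$ If $\eps\le n^{-3/2}$, their derivatives up to order three are $o(1)$.

$iii)$ $\partial_t\log\Lambda=\sqrt n\,\lambda\,I$, where $I$ is smooth and $1/C\le I\le C$.
\end{Lemma}

\begin{proof}
{\em Step 1: the family.} In this step constants may depend on everything. The operator $\M$ is compact on $L^2(\rho)$, because $g$ vanishes at infinity. By Lemma \ref{L:decay} and H\"older's inequality, it maps $L^k(\rho)$ to $L^\infty$ as soon as $k>n/4$ and $q-1-q/k>1$. In view of (\ref{eq:hyper}), a power of $\M$ is compact on $L^\infty$.

We look for nearby solutions $ge^\phi$, with $\phi$ bounded and symmetric. If tildes denote the new values of the parameters and multipliers, the equation reads
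$$
e^\phi=\frac{\tilde\Lambda}\Lambda\,\M\Big(\frac{\tilde a}a\,g^{\tilde q-q}e^{(\tilde q-1)\phi}\Big).
$$
This equation and the two constraints are smooth in all variables, since $\tilde q\mapsto g^{\tilde q-q}$ is smooth into $L^k(\rho)$ near $q$. Their linearization is equivalent to
$$
(\phi,\nu)\mapsto\big(\phi-\M((q-1)\phi+\nu),\ \Pi\phi\big),\qquad\nu\in\N .
$$
This is a Fredholm operator of index zero, and it is injective by Lemma \ref{L:linear}. So the implicit function theorem applies.

By interior estimates, all derivatives of $\log g$ of positive order in $(t,\hat\eps,\xi)$ are bounded on $\Z$. In particular the family is smooth in $H^2(\Z)$. The derivatives $\partial_t$ at fixed $y$ and at fixed $\xi$ differ by a conformal vector field of size $O(\cosh s)$. So the derivatives of order $j\le4$ of $\log w$, $W$ and $\log\Xi$ at fixed $y,y'$ are $O((\cosh s+\cosh s')^j)$. Since $\cosh s$ has finite moments of every order less than $n-1$ for $dy$ and for $\rho$, the differentiations below are justified, and the norms involved are finite.

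{\em Step 2: uniform estimates.} We now differentiate at fixed $y$, so that $\chi$ and $K$ do not depend on the parameters. Put
$$
\phi=\log w+\eps W,\qquad \mathcal V=\log\Xi+\eps(W+W').
$$
By (\ref{eq:w}), problem (\ref{eq:P}) becomes
\begin{equation}\label{eq:phi}
e^{\phi(y)}=\mu\int Ke^{\mathcal V}\big(ae^{(q-1)\phi}\big)(y')\,dy',\qquad \int e^{q\phi}dy=1,\qquad\int\chi e^{q\phi}dy=0 .
\end{equation}
Let $\partial$ be a derivative of order $1$, $2$ or $3$ in $(t,\hat\eps)$. Then $\partial q=O(n^{-3})$. By Lemmata \ref{L:kernel} and \ref{L:apriori}, in every $L^k(\pi)$ we have $\phi=O(1)$ and
$$
\partial\mathcal V=O(n^{-2}+\eps n^{-1/2}).
$$

Apply $\partial$ to the first equation in (\ref{eq:phi}) and divide by $e^\phi$. We find that $\partial\phi$ solves (\ref{eq:lin}) with $\nu=\partial\log\mu+(\partial\lambda)\chi/a$. The remainder $R$ is the conditional expectation under $\pi$, given $y$, of a sum of terms of three kinds:
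\begin{itemize}
\item[(a)] the term $\partial\mathcal V$;
\item[(b)] products that contain a derivative of $q$, the other factors being bounded functions, $\phi$, or derivatives of lower order;
\item[(c)] products of a bounded function and at least two derivatives, of positive but lower order, of $\phi$, $\log\mu$, $\lambda$ or $\mathcal V$.
\end{itemize}
The two constraints bound $|\Pi\partial\phi|_2$ by integrals of terms of kinds (b) and (c).

For first derivatives there are no terms of kind (c). So Lemma \ref{L:linear} shows that $\partial\phi$, $\partial\log\mu$ and $\partial\lambda$ are $O(n^{-1}+\eps\sqrt n)=O(n^{-1/2})$ in every $L^k(\rho)$.

If $\eps\le n^{-3/2}$, these first derivatives are $O(1/n)$, and the same bound follows for orders two and three by induction. Indeed, by H\"older's inequality all the terms (a), (b), (c) are then $O(n^{-2})$, and Lemma \ref{L:linear} loses only one factor $n$.

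Consequently $\partial\log(d\pi/d\pi_0)=o(1)$ in every $L^k(\pi)$. This holds for first derivatives in general, and up to order three if $\eps\le n^{-3/2}$.

{\em Step 3: the derivative of $\Lambda$.} For $\partial=\partial_t$, only the term (a) is present and $\Pi\partial_t\phi=0$. We integrate (\ref{eq:lin}) against $\rho$ and use $\int(\chi/a)\,d\rho=0$ to get $\partial_t\log\mu=-\int\partial_t\mathcal V\,d\pi$. This is (\ref{eq:reduced}), with
\begin{equation}\label{eq:E}
E_1=-\int\partial_tW\,d\rho,\qquad E_2=\frac{n^2}{16\tau\vartheta^2}\int\partial_t\log\Xi\,d\pi-\zeta .
\end{equation}
By (\ref{eq:Xi}), $E_2$ equals $\frac\zeta8\big(\int\Theta\,d\pi-8\big)$ plus the $\pi$-integral of a function that is $O(n^{-1/2})$ in every $L^k(\pi)$, together with three derivatives. Claims $i)$ and $ii)$ now follow from Lemmata \ref{L:kernel}, \ref{L:apriori} and Step 2.

Finally we differentiate $\Lambda=Q(g)$ and the constraints at fixed $\xi$. We obtain
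$$
\partial_t\log\Lambda=\frac{2\lambda}q\int\chi\,\partial_t(g^q)=\frac{2\lambda\sqrt n}q\int(1-\chi^2)(1-y_1^2)\,g^q .
$$
The last integral has a positive limit by Lemma \ref{L:apriori}, which proves $iii)$.
\end{proof}

\section{Proof of Theorem \ref{T:radial}}

Suppose that $g$ is a nonradial extremal. By \cite{Mu} and Lemma \ref{L:mono} we can assume that $g>0$, that $Pg=F:=g^{q-1}$, and that $g,F\in\mathcal C$ are strictly increasing in $z$. Integrals over $\Z$ will be computed first in $\sigma$. We shall use the fact that $\int zf\,d\sigma\ge0$ if $f$ is nondecreasing in $z$, with strict inequality if $f$ is strictly increasing.

Consider the conformal vector field
$$
Y=z\sinh s\,\partial_s-\cosh s\,\nabla_\sigma z,\qquad \operatorname{div}Y=n\f,\quad \f=z\cosh s,
$$
and the kernel
$$
H(c,\eta)=a_n\int_c^\infty\frac{(r-c)\kappa'(r)}{(r-\eta)^h}\,dr .
$$
Let $Y'$, $\f'$ refer to the variable $\xi'$. One checks that
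$$
(Y+Y')D=(\f+\f')D,\qquad (Y+Y')c=\sinh(s-s')\,(z\sinh s-z'\sinh s').
$$
If $G$ is regarded as a function of $(c,D)$, then (\ref{eq:G}) gives $(D\partial_D+m)G=H$ and $\partial_cG|_D=-\partial_cH|_\eta$. Therefore
$$
(Y+Y')G+m(\f+\f')G=(\f+\f')H-z\sinh s\,\partial_sH-z'\sinh s'\,\partial_{s'}H .
$$
All these kernels are locally integrable. Let $F_N$ be the product of $F$ and the characteristic function of $\{|s|<N\}$. Integrating against $F_N(\xi)F_N(\xi')$ we find
$$
\int F_N\,(Y+m\f)GF_N=\int zF_N\,(\cosh s-\sinh s\,\partial_s)HF_N .
$$

To let $N\to\infty$, fix $0<\delta<b$. Away from the diagonal, $G$, $H$ and their $s$-derivatives decay at least at the rate $b-\delta$, and their $\eta$-derivatives at least at the rate $b+1-\delta$. By Lemma \ref{L:decay}, the functions $F_N$, $GF_N$, $HF_N$, $\partial_sGF_N$ and $\partial_sHF_N$ are $O(e^{-(b-\delta)|s|})$, uniformly in $N$. Their oscillations in $\sigma$, and $\nabla_\sigma GF_N$, involve only the nonradial part of $F_N$, and they are $O(e^{-(b+1-\delta)|s|})$. Since $z$ has zero mean, both integrands are $O(e^{-2(b-\delta)|s|})$ after integration in $\sigma$.

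So we can pass to the limit, and we can integrate by parts without boundary terms. As $\int F(Yg+m\f g)=-\eps\int\f g^q$, we arrive at
\begin{equation}\label{eq:KW}
\eps\int\f Fg+\int zF\,(V\cosh s-V_s\sinh s)=0,\qquad V:=HF .
\end{equation}

If $A=1$, then $V=0$ and $\eps>0$, so (\ref{eq:KW}) is impossible.

If $A>1$, then $\kappa'>0$ and $H$ has the four signs in (\ref{eq:signs}). Using reflections as in Lemma \ref{L:mono}, we infer from $F\in\mathcal C$ and $V_s=HF_s$ that $0<V\in\mathcal C$. The first term in (\ref{eq:KW}) is nonnegative and the second one is positive, a contradiction.

If $A<1$, we integrate by parts in $s$ and rewrite (\ref{eq:KW}) as
\begin{equation}\label{eq:KW2}
\int\f F\,(\eps G+2H)F+\int z\,(-V)(-F_s\sinh s)=0 .
\end{equation}
Now $-V\in\mathcal C$, so the second integral is nonnegative. By (\ref{eq:kappa}) and $\eta\ge-1$, for $j\in\{h,h+1\}$ we have
$$
\int_c^\infty\frac{\eps\kappa+2(r-c)\kappa'}{(r-\eta)^j}\,dr\ge\int_c^\infty\kappa(r)\Big(\eps-2\tau\,\frac{r-c}{r-\eta}\Big)\frac{dr}{(r-\eta)^j}.
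$$
Both $\kappa$ and the bracket are strictly decreasing in $r$. The mean of the bracket with respect to $(r-\eta)^{-j}dr$ is $\eps-2\tau/j$, which is nonnegative by (\ref{eq:cond}). By Chebyshev's integral inequality the right hand side is positive. Hence the kernel $\eps G+2H$ is positive and increasing in $\eta$, so that $(\eps G+2H)F$ is positive and nondecreasing in $z$. The first integral in (\ref{eq:KW2}) is then positive, a contradiction. \qed

\section{Proof of Theorem \ref{T:critical}}

Since $A<1$, we have $0<G<G_1$ by Lemma \ref{L:green}. Let $\|g\|_\crit=1$ and $F=|g|^{\crit-2}g$. The Cauchy-Schwarz inequality and the dual form of (\ref{eq:paneitz}) give
$$
1=\Big(\int Fg\Big)^2\le Q(g)\int F\,GF<Q(g)\int|F|\,G_1|F|\le Q(g).
$$
So for $q=\crit$ the quotient in (\ref{eq:S}) is always strictly larger than $S^{*\!*}$. On the other hand $S_\crit(\alpha)\le S^{*\!*}$, as one sees by concentrating at a point different from the origin \cite{CM}. This proves the first claim.

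The radial infimum is achieved also for $q=\crit$, see \cite{CM}. Hence $S^{\rm rad}_\crit(\alpha)>S^{*\!*}$. We use fixed test functions on the left, and $\|g\|_q^2\le\|g\|_2^\eps\|g\|_\crit^{2-\eps}$ together with $\|g\|_2^2\le CQ(g)$ on the right, to get
$$
\limsup_{q\uparrow\crit}S_q(\alpha)\le S^{*\!*}<S^{\rm rad}_\crit(\alpha)\le\liminf_{q\uparrow\crit}S_q^{\rm rad}(\alpha).
$$
The second claim follows. \qed

\section{Proof of Theorem \ref{T:main}}

Extremals exist by \cite{CM}. Suppose that $A\ge1$, or that $\eps\ge5/n$ and $n\ge10$. Then they are radial by Theorem \ref{T:radial} and unique by \cite{BM}, and the radial extremal is linearly stable because it is a minimizer. So we may work under the assumptions of Section \ref{S:constrained}.

{\em Step 1: extremals are admissible.} The function $(\cosh s)^{-m}$ has $Q_1$-energy $1$ and $L^q$ norm at least $1$. By (\ref{eq:forms}), both the radial and the full infimum of $Q(g)/\|g\|_q^2$ are at most $1+Cn^{-2}$. Hence the positive, even, normalized radial extremal $g_*$ is admissible with center $0$ and $\lambda=0$.

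Let $g$ be a normalized nonradial extremal, placed as in Lemma \ref{L:mono}. The integral $\int\chi g^q$ is positive for $t=0$ and negative for large $t$. Thus $g$ is admissible with some center $T>0$, and $\lambda=0$.

{\em Step 2: the branch.} We use Lemma \ref{L:reduced} to continue $g$ from $t=T$ towards $t=0$. As long as the solution is admissible, (\ref{eq:reduced}) and $iii)$ of that lemma give $|\lambda|\le Cn^{-3/2}$ and
$$
\log\Lambda(t)\le\log\Lambda(T)+\int_0^\infty\Big(2\eps\,(Cn^{-1/2}-\zeta)^++Cn^{-2}\vartheta^2\Big)dt\le Cn^{-2}.
$$
So the inequalities (\ref{eq:adm}) remain strict. For fixed $n$ and $q$, admissible solutions with bounded centers are bounded in $H^2(\Z)$, and the measures $g^qd\xi$ are tight by Lemma \ref{L:apriori}. Since $q<\crit$, these solutions form a compact set in $L^q(\Z)$. Therefore the branch reaches $t=0$, where it equals $g_*$ by Lemma \ref{L:gap}.

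The reflection $z\mapsto-z$ sends the admissible solution with center $t$ to the one with center $-t$. By uniqueness, the branch extends smoothly to $[-T,T]$, and the functions $E_1,E_2$ in (\ref{eq:E}) are odd in $t$. The same holds for the local branch through $g_*$, whether or not a nonradial extremal exists. The functions $r_i=E_i/\zeta$ are thus smooth and even, and they are $o(1)$ by $i)$ of Lemma \ref{L:reduced}. We can write (\ref{eq:reduced}) as
\begin{equation}\label{eq:final}
\partial_t\log\Lambda=2\zeta(1+r_1)\big(\eps-\mathcal R(t,\eps)\big),\qquad
\mathcal R=\frac{8\tau}{n^2}\,\vartheta^2\,\frac{1+r_2}{1+r_1}.
\end{equation}
If $\eps\le n^{-3/2}$, then $ii)$ of Lemma \ref{L:reduced} shows that the derivatives of $r_i$ up to order two are $o(1)$. Since $r_i$ is even, $\partial_tr_i=o(1)\zeta$. In this case
\begin{equation}\label{eq:R}
\partial_t\log\mathcal R=-2\zeta(1+o(1)),\qquad \partial_\eps\mathcal R(0,\eps)=n^2\partial_{\hat\eps}\mathcal R(0,\eps)=o(1).
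\end{equation}

{\em Step 3: the threshold and uniqueness.} On the whole interval $(0,5/n]$ we have $\mathcal R(0,\eps)=8\tau n^{-2}(1+o(1))$. By (\ref{eq:R}), the function $\eps-\mathcal R(0,\eps)$ has exactly one zero $\eps_*$ there, and it has the sign of $\eps-\eps_*$. Clearly $\eps_*=8\tau n^{-2}(1+o(1))$.

Suppose that there is a nonradial extremal, with center $T>0$. Since $\lambda(T)=0$, we have $\partial_t\log\Lambda(T)=0$, and hence $\eps=\mathcal R(T,\eps)\le9n^{-2}$. By (\ref{eq:R}), $\mathcal R$ is strictly decreasing on $[0,T]$. Thus $\eps<\mathcal R(0,\eps)$, that is, $\eps<\eps_*$. Moreover $\lambda\ne0$ on $(0,T)$. If a second nonradial extremal has center $T'\in(0,T]$, then it lies on the same branch by Lemma \ref{L:gap}. Hence $T'=T$ and the two extremals coincide.

It follows that for $\eps\ge\eps_*$ the only extremal is $g_*$, up to the invariances, and so $g_*$ is linearly stable. For $\eps<\eps_*$, (\ref{eq:final}) gives $\partial_t^2\log\Lambda(0)<0$. Now $\Lambda(t)$ is the value of the quotient along a smooth curve through its critical point $g_*$. So $g_*$ is linearly unstable, and it is not an extremal. The extremal is then nonradial, axially symmetric and unique. This proves $i)$, $ii)$, and $iii)$ except for nondegeneracy.

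{\em Step 4: nondegeneracy.} Let $\eps<\eps_*$, and let $g\phi\in H^2(\Z)$ solve the equation linearized at the extremal $g$, that is, $\phi=(q-1)\M\phi$. We may assume that $\phi$ is orthogonal in $L^2(\rho)$ to the known solutions $-g_s/g$ and $(\sigma\cdot\nu)g_z/g$, where $\nu$ is any unit vector with $\nu_1=0$. Each of these is odd under one reflection and nonnegative on the corresponding half cylinder. On functions that are odd under this reflection, $\M$ acts through a positive kernel. By the Perron-Frobenius theorem the odd part of $\phi$ is a multiple of the known solution, and so it vanishes. Hence $\phi$ is symmetric. Also $\langle\phi,1\rangle=0$, because $q\neq2$.

At $t=T$ we have $\lambda=\partial_t\Lambda=0$, while $\partial_t\lambda\ne0$ by (\ref{eq:final}), (\ref{eq:R}) and $iii)$ of Lemma \ref{L:reduced}. The derivative $\psi=\partial_t\log g$ at fixed $\xi$ solves $\psi=\M((q-1)\psi+(\partial_t\lambda)\chi)$. Taking the scalar product with $\phi$ gives $\langle\phi,\chi\rangle=0$. Thus $\Pi\phi=0$, and $\phi=0$ by Lemma \ref{L:linear}.

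{\em Step 5: the best constant.} Let $\eps<\eps_*$ and put $X=\mathcal R(0,\eps)-\eps$. By (\ref{eq:R}), $X=(1+o(1))(\eps_*-\eps)$. We integrate (\ref{eq:final}) over $[0,T]$, with $\mathcal R$ as the new variable, and we find
$$
\log\frac{S_q^{\rm rad}(\alpha)}{S_q(\alpha)}=(1+o(1))\int_\eps^{\eps+X}\frac{\mathcal R-\eps}{\mathcal R}\,d\mathcal R
=(1+o(1))\Big(X-\eps\log\Big(1+\frac X\eps\Big)\Big).
$$
The logarithm of the last bracket has derivative between $1$ and $2$ with respect to $\log X$. So $X$ can be replaced by $\eps_*-\eps$, and $iv)$ follows. \qed

\end{document}
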